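\documentclass{scrartcl}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords: }} #1}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\begin{document}
\title{On intersective polynomials with affine Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 2$ and let $U\le GL_n(q)$ be transitive on one-dimensional subspaces. K\"onig proved that $(\ff_q)^n\rtimes U$ is the Galois group of an intersective polynomial with two irreducible factors, provided that $U$ has a tamely ramified realization over $\qq$. We give a short proof based on Kummer theory and Hensel's lemma. It needs neither Shafarevich's method nor any analysis of metacyclic subgroups, and it works for every realization of $U$, tame or not.
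\end{abstract}
\noindent\keywords{Galois theory; intersective polynomials; affine groups; Kummer theory.}\\
\textit{Mathematics Subject Classification}: 11R32, 11C08

\section{Introduction}

We call a monic polynomial in $\zz[X]$ \textit{intersective} if it has a root in $\qq_p$ for every prime $p$, but none in $\qq$. A well-known example, from \cite{BB}, is $(X^3-19)(X^2+X+1)$.

By Chebotarev's theorem, such a polynomial has at least two irreducible factors. Polynomials with exactly two factors are usually constructed with a criterion of Sonn (\cite{Sonn}). We state the direction we need in terms of permutation actions.

\begin{prop}
\label{crit}
Let $L|\qq$ be a finite Galois extension with group $G$. Let $\Omega_1,\Omega_2$ be transitive $G$-sets, each with more than one element, and let $\Omega_1$ be faithful. Assume that the decomposition group of every prime ideal of $L$ fixes an element of $\Omega_1$ or of $\Omega_2$. Then $L$ is the splitting field of an intersective polynomial $f_1f_2$, where $f_i\in\zz[X]$ is monic and irreducible of degree $|\Omega_i|$.
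\end{prop}
\begin{proof}
Let $f_i$ be the minimal polynomial of an algebraic integer generating the fixed field of a point stabilizer of $\Omega_i$. The roots of $f_i$ form a $G$-set isomorphic to $\Omega_i$. Hence no root is rational, and the roots of $f_1$ generate $L$. A root fixed by a decomposition group at $p$ lies in $\qq_p$ after completion.
\end{proof}

The difficulty lies in finding a realization of $G$ with suitable decomposition groups. Sonn did this for solvable groups and Frobenius groups in \cite{Sonn}; see \cite{KRS} and \cite{KK} for later developments. The main general result of K\"onig's paper \cite{Koe}, Theorem 2.6 there, treats the affine groups $G=V\rtimes U$, where $V=(\ff_q)^n$, $n\ge2$, and $U\le GL(V)$ is transitive on one-dimensional subspaces. It yields an intersective polynomial with two irreducible factors and group $G$ whenever $U$ is the group of a tamely ramified extension $K|\qq$.

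The proof in \cite{Koe}, which is the only one we know of, has two ingredients. The first is a deep theorem from the proof of Shafarevich's theorem on solvable groups (\cite[Thm.\ 9.5.11]{NSW}). It embeds $K$ into a $G$-extension $L$ such that the primes ramified in $K|\qq$ split completely in $L|K$, and vice versa. The second is a long matrix computation (\cite[Lemma 2.7]{Koe}), showing that a metacyclic subgroup of $G$ fixes a point or a direction. Tameness is needed to make the decomposition groups metacyclic.

In this note we remove both ingredients, and with them the tameness assumption. We take the textbook construction of $L$ by radicals and require the radicands to be close to $1$ at the finitely many bad primes. At such a prime, each radicand has a distinguished root, namely the one close to $1$. These roots give the decomposition group a fixed point in $V$, whatever its structure may be. At the remaining primes no condition has to be imposed at all.

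The complete proof is in Section \ref{affine}. Sections \ref{sympl} and \ref{pgl} recover the unconditional existence theorems of \cite[Section 2]{Koe}.

\section{Existence results}

We will use the following standard facts about the decomposition group $D$ and the inertia group $I$ of a prime ideal above $p$ in a Galois extension of $\qq$: the group $I$ is normal in $D$, the quotient $D/I$ is cyclic, and $I$ is cyclic if $p$ does not divide its order.

\subsection{Affine groups}
\label{affine}

Let $q$ be a power of the prime $\ell$, let $V=(\ff_q)^n$ and $U\le GL(V)$. We view $G=V\rtimes U$ as the group of maps $x\mapsto Ax+b$ with $A\in U$ and $b\in V$. Through its linear parts, $G$ also acts on the set $\pp(V)$ of one-dimensional subspaces of $V$.

\begin{satz}
\label{main}
Assume that $n\ge 2$ and that $U$ is transitive on $\pp(V)$. If $U$ is a Galois group over $\qq$, then $G$ is the Galois group of an intersective polynomial with exactly two irreducible factors, of degrees $q^n$ and $(q^n-1)/(q-1)$.
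\end{satz}

The assumption that $U$ is a Galois group is necessary, since $U$ is a quotient of $G$.

We begin by constructing the splitting field. The construction is the classical one for split embedding problems with abelian kernel (cf.\ \cite[Section 2.2]{Topics}), with one congruence added.

\begin{lemma}
\label{fixed}
Let $K|\qq$ be a Galois extension with group $U$, and let $N$ be a positive multiple of $\ell$. Then there is a Galois extension $L|\qq$ with group $G$ such that $K$ is the fixed field of $V$, and every decomposition group at a prime $p\mid N$ fixes a point of $V$.
\end{lemma}
\begin{proof}
Let $F:=K(\mu_\ell)$, and let $\Gamma:=Gal(F|\qq)$ act on $V$ through $U$. Let $v_1,\dots,v_d$ be an $\ff_\ell$-basis of $V$.

\textbf{Step 1: The radicals.} Choose $d$ distinct prime numbers which do not divide $N$ and split completely in $F$, and prime ideals $\fp_1,\dots,\fp_d$ of $F$ above them. The ideals $\sigma\fp_j$ ($\sigma\in\Gamma$, $1\le j\le d$) are pairwise distinct. By the Chinese remainder theorem, there are integers $a_1,\dots,a_d$ of $F$ with
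$$a_i\equiv 1 \pmod{N^3},$$
such that $a_i$ has valuation $1$ at $\fp_i$ and valuation $0$ at all the other $\sigma\fp_j$. These valuations show that the $d|\Gamma|$ elements $\sigma a_i$ are independent in $F^\times/(F^\times)^\ell$. Let $R$ be the set of these elements, and let $E$ be obtained from $F$ by adjoining all their $\ell$-th roots. Since $R$ is $\Gamma$-stable, $E|\qq$ is Galois.

By Kummer theory, $M:=Gal(E|F)$, written additively, equals $\bigoplus_{a\in R}M_a$, where $M_a\cong\ff_\ell$ permutes the $\ell$-th roots of $a$ cyclically and fixes those of the other elements of $R$. The group $\Gamma$ acts on $M$ by conjugation, and $\sigma\cdot M_a=M_{\sigma a}$. So if $m_i$ generates $M_{a_i}$, then the $\sigma\cdot m_i$ form an $\ff_\ell$-basis of $M$, and $\sigma\cdot m_i\mapsto\sigma v_i$ defines a $\Gamma$-equivariant epimorphism $\pi:M\to V$.

\textbf{Step 2: The affine action.} The group $Gal(E|\qq)$ acts on
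$$T:=\{t\subset E:\ t \text{ consists of exactly one $\ell$-th root of each } a\in R\},$$
and $M$ acts simply transitively. Fix $t_0\in T$ and identify $M$ with $T$ via $m\mapsto m(t_0)$. Since $\tau(m(t_0))=(\tau m\tau^{-1})(\tau(t_0))$, an element $\tau\in Gal(E|\qq)$ then acts as $m\mapsto \tau|_F\cdot m+c_\tau$, where $c_\tau\in M$ corresponds to $\tau(t_0)$. This action descends along $\pi$ to the action
$$x\mapsto \tau|_K\,x+\pi(c_\tau)$$
on $V$. We obtain a homomorphism $\varphi:Gal(E|\qq)\to G$ whose linear part is the restriction to $K$. It is surjective, because $\varphi(M)=\pi(M)=V$. Let $L$ be the fixed field of its kernel.

\textbf{Step 3: The fixed point.} Let $|\cdot|$ be the absolute value of a prime ideal of $E$ above some $p\mid N$. For $a\in R$ we have $|a-1|\le|N|^3<|\ell|^2$. By Hensel's lemma, $X^\ell-a$ has exactly one root $x$ with $|x-1|<|\ell|$. In other words, the set
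$$\{x\in E:\ x^\ell\in R,\ |x-1|<|\ell|\}$$
is an element of $T$. The decomposition group preserves $R$ and $|\cdot|$, so it fixes this element, and hence also its image in $V$. As the decomposition groups in $L$ are the images under $\varphi$ of those in $E$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K|\qq$ have group $U$. Let $N$ be the product of $\ell$ and the primes ramified in $K$, and take $L$ from Lemma \ref{fixed}. The group $G$ is transitive on $V$ and on $\pp(V)$, and faithful on $V$. By Proposition \ref{crit}, it suffices to show that the decomposition group $D$ at any prime $p$ fixes an element of $V$ or of $\pp(V)$. For $p\mid N$ this holds by the choice of $L$. So let $p\nmid N$. Then the inertia group $I$ is contained in $Gal(L|K)=V$, and is cyclic since $p\ne\ell$.

\textbf{Case 1:} $I\ne 1$. Then $I$ is generated by the translation by some vector $v\neq0$. Since $D$ normalizes $I$, it fixes $\ff_q v\in\pp(V)$.

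\textbf{Case 2:} $I=1$. Then $D$ is generated by a single map $x\mapsto Ax+b$. If $1-A$ is invertible, $D$ fixes the point $(1-A)^{-1}b$. Otherwise $A$ fixes some $v\ne0$, and $D$ fixes $\ff_qv\in\pp(V)$.
\end{proof}

\textbf{Remarks:} None of the following is needed for the proof above.
\begin{itemize}
\item[a)] The two actions of $G$ and the observations in Cases 1 and 2 are K\"onig's. He uses them in \cite[Section 2.2]{Koe} for $AGL_2(\ell)$, where the bad primes are controlled by elliptic curves. Our contribution is to notice that the fixed point in Lemma \ref{fixed} takes care of the bad primes for every $U$ and every $K$.

\item[b)] We claim no novelty for the idea of solving embedding problems with local conditions; see Neukirch \cite{Neu} for a general theory, and Legrand \cite{Leg} for solutions in which given primes split completely in $L|K$. Complete splitting, which is also the condition used in \cite{Koe}, only says that $D\cap V=1$, and this is too weak at wild primes. For instance, $AGL_3(2)$ contains a complement to $V$ which is transitive on $V$, with point stabilizers of order $21$. In this complement, the stabilizer of a two-dimensional subspace is a group $S_4$ which fixes no element of $V$ or of $\pp(V)$.

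\item[c)] If one grants Ikeda's theorem that finite split embedding problems with abelian kernel over $\qq$ have surjective solutions (\cite[Theorem IV.2.4]{MM}), then Lemma \ref{fixed} also follows from the pigeonhole principle. For every $r$ there is a continuous epimorphism $Gal_\qq\to V^r\rtimes U$ of the form $\tau\mapsto(c_1(\tau),\dots,c_r(\tau),\tau|_K)$, where the $c_i$ are cocycles. There are only finitely many continuous homomorphisms $Gal_{\qq_p}\to G$. So for large $r$, there are $i\ne j$ such that $c_i$ and $c_j$ agree on a chosen decomposition group at each $p\mid N$. Then $\tau\mapsto(c_i(\tau)-c_j(\tau),\tau|_K)$ maps $Gal_\qq$ onto $G$, and maps these decomposition groups into the stabilizer of $0$.
\end{itemize}

\subsection{The groups $AGL_2(\ell)$ and $AGSp_{2g}(\ell)$}
\label{sympl}

The group $GSp_{2g}(\ell)$ is transitive on the non-zero vectors of $(\ff_\ell)^{2g}$, and it is a Galois group over $\qq$ for every $g\ge1$ and every prime $\ell$. For odd $\ell$, see \cite[Section 2]{Six}. For $\ell=2$ and $g\le2$, the group is $S_3$ or $S_6$. For $g\ge3$, there are abelian varieties over $\qq$ whose adelic Galois image is all of $GSp_{2g}(\widehat{\zz})$ (\cite{LSTX}). Theorem \ref{main} therefore gives:

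\begin{kor}
For every $g\ge1$ and every prime $\ell$, the group $AGSp_{2g}(\ell)=(\ff_\ell)^{2g}\rtimes GSp_{2g}(\ell)$ is the Galois group of an intersective polynomial with exactly two irreducible factors.
\end{kor}

Since $GSp_2=GL_2$, the cases $g=1$ and $g=2$ contain Theorem 2.5 and Corollary 2.8 of \cite{Koe}. The tame realizations of symplectic groups, constructed in \cite{AdRV} for $g=2$ and later in \cite{Bis} for general $g$, are not required.

\subsection{The groups $PGL_2(\ell)$}
\label{pgl}

The remaining existence theorem, \cite[Theorem 2.3]{Koe}, is independent of the affine one. We include it for completeness. The argument follows K\"onig's, except that tameness can again be dropped, so that one elliptic curve serves for all $\ell$.

\begin{satz}[K\"onig]
For each prime $\ell\ge5$, the group $PGL_2(\ell)$ is the Galois group of an intersective polynomial with exactly two irreducible factors.
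\end{satz}
\begin{proof}
The elliptic curve $y^2+y=x^3-x$ has conductor $37$, and its mod-$\ell$ representation has image $GL_2(\ell)$ for every $\ell$ (\cite[5.5.6]{Serre}). We apply Proposition \ref{crit} to the resulting $PGL_2(\ell)$-extension, with $\Omega_1=\pp^1(\ff_\ell)$ and with $\Omega_2$ the set of conjugate pairs in $\pp^1(\ff_{\ell^2})\setminus\pp^1(\ff_\ell)$. Let $D$ be a decomposition group at $p$.

If $p\nmid 37\ell$, then $D$ is cyclic. A generator has an eigenvector over $\ff_{\ell^2}$, so $D$ fixes an element of $\Omega_1$ or $\Omega_2$. If $p=37$, the curve is a Tate curve up to a quadratic twist, and $D$ fixes the line corresponding to $\mu_\ell$. If $p=\ell$ is a prime of good ordinary reduction, $D$ fixes the line of $\ell$-torsion points reducing to zero. Finally, if $p=\ell$ is a prime of good supersingular reduction, then $D$ normalizes a non-split Cartan subgroup by \cite[Proposition 12]{Serre}. It therefore fixes the pair of eigenlines of that subgroup, which is an element of $\Omega_2$.
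\end{proof}

\begin{thebibliography}{99}
\bibitem{Six} S.~Arias-de-Reyna, C.~Armana, V.~Karemaker, M.~Rebolledo, L.~Thomas, N.~Vila, \textit{Galois representations and Galois groups over $\qq$}. In: Women in Numbers Europe, Springer (2015). arXiv:1407.5802.
\bibitem{AdRV} S.~Arias-de-Reyna, N.~Vila, \textit{Tame Galois realizations of $GSp_4(\ff_\ell)$ over $\qq$}. Int.\ Math.\ Res.\ Not.\ (2011). arXiv:0910.1445.
\bibitem{BB} D.~Berend, Y.~Bilu, \textit{Polynomials with roots modulo every integer}. Proc.\ Amer.\ Math.\ Soc.\ 124 (1996), 1663--1671.
\bibitem{Bis} M.~Bisatt, \textit{Tame torsion, the tame inverse Galois problem, and endomorphisms}. arXiv:1912.08033.
\bibitem{KK} K.-S.~Kim, J.~K\"onig, \textit{On Galois extensions with prescribed decomposition groups}. arXiv:1911.08742.
\bibitem{Koe} J.~K\"onig, \textit{On intersective polynomials with non-solvable Galois group}. Comm.\ Algebra 46 (2018). Numbering as in arXiv:1605.07802.
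\bibitem{KRS} J.~K\"onig, D.~Rabayev, J.~Sonn, \textit{Galois realizations with inertia groups of order two}. arXiv:1701.01969.
\bibitem{LSTX} A.~Landesman, A.~Swaminathan, J.~Tao, Y.~Xu, \textit{Surjectivity of Galois representations in rational families of abelian varieties}. Algebra Number Theory 13 (2019). arXiv:1608.05371.
\bibitem{Leg} F.~Legrand, \textit{On finite embedding problems with abelian kernels}. arXiv:2112.12170.
\bibitem{MM} G.~Malle, B.~H.~Matzat, \textit{Inverse Galois Theory}. Springer (1999).
\bibitem{Neu} J.~Neukirch, \textit{\"Uber das Einbettungsproblem der algebraischen Zahlentheorie}. Invent.\ Math.\ 21 (1973), 59--116.
\bibitem{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \textit{Cohomology of Number Fields}. Springer (2000).
\bibitem{Serre} J.-P.~Serre, \textit{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}. Invent.\ Math.\ 15 (1972), 259--331.
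\bibitem{Topics} J.-P.~Serre, \textit{Topics in Galois Theory}. Jones and Bartlett (1992).
\bibitem{Sonn} J.~Sonn, \textit{Polynomials with roots in $\qq_p$ for all $p$}. Proc.\ Amer.\ Math.\ Soc.\ 136 (2008), 1955--1960.
\end{thebibliography}
\end{document}
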